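# The Rate-Distortion-Perception Trade-off with Side Information and Limited Common Randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generative codecs are judged on realism as well as distortion, and realism is known to consume common randomness. How much does it consume when the decoder holds side information? For Wyner-Ziv coding with perfect realism, Hamdi and Gündüz found the optimal trade-off under unlimited common randomness and gave a single-letter inner bound for limited common randomness. We show that this bound is not tight in general. For the doubly symmetric binary source with Hamming distortion, we find the least common randomness rate at which realism costs nothing. Below that rate the bound is strictly suboptimal, and so is its $k$-letter extension for every $k$. In contrast, we prove that the bound is tight for jointly Gaussian source and side information under squared error. This gives the Gaussian trade-off in closed form at every common randomness rate.

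## I. Introduction

Rate-distortion theory asks how many bits are needed to reproduce a source $X^n$ by a sequence $Y^n$ within a given distortion. Wyner and Ziv [3] answered this question when the decoder observes a correlated sequence $Z^n$. Work on generative compression adds the requirement that $Y^n$ be distributed like $X^n$ [4], [5]. Under this *perfect realism* constraint, performance depends on the rate $R_c$ of common randomness as well as on the compression rate $R$. Without side information, the dependence is known for general sources [6], [7], and explicitly for vector Gaussian ones [8].

With side information at the decoder only, Hamdi and Gündüz [1] proved an inner bound for every $R_c$ and a matching converse for $R_c=\infty$. The closest later work is that of Hamdi, Wagner and Gündüz [2]. They solve the variants in which the encoder also sees a finite-valued $Z^n$, or in which $(Y^n,Z^n)$ must be distributed like $(X^n,Z^n)$. For the original problem they state the same inner bound, obtain conclusive results in two special cases, and leave the general case open. For Gaussian pairs, they show that the $R_c=\infty$ performance is reached when $R_c$ is large enough, and that this fails without common randomness. A version with a secrecy constraint is studied in [9].

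Two-letter counterexamples to single-letter inner bounds are known for the interference channel [10], the broadcast channel [11] and multiple descriptions [12]. Our counterexample perturbs an optimizer, in the spirit of [13]. It needs no numerical computation and works at every block length.

Our Gaussian converse combines three known ideas. First, under squared error the best realistic decoder transports the posterior mean optimally [15]. Second, the Jacobian of the posterior mean in Gaussian noise is proportional to the posterior covariance [16], a fact used for entropy bounds in [17]. Third, transport inequalities follow from comparing a determinant with a trace and integrating by parts [18], [19]. Such inequalities were applied to perception constraints, without side information, in [20].

Here, we show that the inner bound of [1], [2] is not tight in general, and we solve the scalar Gaussian problem. Section II formalizes the problem and Section III states the results. Sections IV and V contain the converse and the achievability proofs for the binary source. Section VI treats the Gaussian case.

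## II. Problem formulation and a first property

### A. Notation

Logarithms are in base 2. We write $h_2$ for the binary entropy function, $h$ for differential entropy and $D(\cdot\|\cdot)$ for relative entropy. We set $a*b=a(1-b)+b(1-a)$ and $[x]=\{1,\dots,\lfloor x\rfloor\}$. The closure of a set $\mathcal A$ is $\overline{\mathcal A}$.

### B. Definitions

Alphabets are Polish and $(X^n,Z^n)\sim p_{X,Z}^{\otimes n}$. The distortion is $d(x^n,y^n)=\frac1n\sum_t d(x_t,y_t)$, with $d\ge0$. As in [1], [2], we assume that $(d,p_X)$ is *uniformly integrable*: $\mathbb E[d(X,Y)\mathbf 1_B]\to0$ as $\mathbb P(B)\to 0$, uniformly over events $B$ and over couplings with $X,Y\sim p_X$. This holds for finite alphabets. It also holds for squared error when $X$ has finite variance, because $(x-y)^2\le2x^2+2y^2$.

**Definition 1.** In an $(n,R,R_c)$ *D-code*, the terminals share a variable $J$ that is uniform on $[2^{nR_c}]$ and independent of $(X^n,Z^n)$. The encoder maps $(X^n,J)$ to $M\in[2^{nR}]$. The decoder maps $(M,J,Z^n)$ to $Y^n$. Both maps may use private randomness.

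**Definition 2.** The set $\mathcal A_D$ consists of the triplets $(R,R_c,\Delta)$ for which some sequence of $(n,R,R_c)$ D-codes satisfies
$$\limsup_{n\to\infty}\mathbb E[d(X^n,Y^n)]\le\Delta,\qquad \|P_{Y^n}-p_X^{\otimes n}\|_{TV}\to0 .$$

**Definition 3.** For $k\ge1$, the set $\mathcal S_k$ consists of the triplets in $\mathbb R_{\ge0}^3$ such that
$$kR\ge I(X^k;V|Z^k),\qquad k(R+R_c)\ge I(Y^k;V)-I(Z^k;V),\qquad \Delta\ge\mathbb E[d(X^k,Y^k)]$$
for some $(V,Y^k)$ with $Y^k\sim p_X^{\otimes k}$, $I(Z^k;V)<\infty$, and Markov chains $Z^k-X^k-V$ and $X^k-(Z^k,V)-Y^k$.

Thus $\mathcal S_1$ is the inner bound of [1], [2]. Let $\Delta^*(R,R_c)$ be the least $\Delta$ with $(R,R_c,\Delta)\in\overline{\mathcal A}_D$. Define $\Delta_k(R,R_c)$ in the same way from $\overline{\mathcal S}_k$.

### C. The inner bound applied to blocks

We rely on the following known result.

**Theorem 4** ([1, Theorems 5 and 7]; see also [2]).

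(a) Every triplet in $\mathcal A_D$ can be achieved with $P_{Y^n}=p_X^{\otimes n}$ for all large $n$.

(b) $\mathcal S_1\subset\overline{\mathcal A}_D$.

It has a routine consequence.

**Lemma 5.** The set $\overline{\mathcal A}_D$ is the closure of $\bigcup_k\mathcal S_k$. In particular, $\Delta^*\le\Delta_k$ for every $k$.

*Proof.* Let $(R,R_c,\Delta)\in\mathcal A_D$ and $\varepsilon>0$. Take a code with $Y^n\sim p_X^{\otimes n}$ and distortion at most $\Delta+\varepsilon$. Then $V=(M,J)$ satisfies both Markov chains, and
$$I(X^n;V|Z^n)=I(X^n;M|Z^n,J)\le nR,\qquad I(Y^n;V)\le H(V)\le n(R+R_c).\tag{1}$$
Hence $(R,R_c,\Delta+\varepsilon)\in\mathcal S_n$.

For the reverse inclusion, apply Theorem 4(b) to the source $p_{X,Z}^{\otimes k}$, which inherits uniform integrability. This gives codes whose lengths are multiples of $k$. For other lengths, draw the fewer than $k$ remaining outputs independently from $p_X$. They have finite expected distortion by uniform integrability. Obtain the seed by modular reduction of a seed whose rate is larger by $\varepsilon$. This multiplies each seed probability by $1+o(1)$, so both limits in Definition 2 are preserved. ∎

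## III. Main results

Consider first the doubly symmetric binary source with Hamming distortion. Here $X$ is a fair bit, and $Z$ is its output through a binary symmetric channel with crossover probability $\beta\in(0,1/2)$. Let
$$g(\pi)=h_2(\pi*\beta)-h_2(\pi),\qquad \pi\in[0,1].$$
This function is symmetric about $1/2$, with $g(0)=h_2(\beta)$ and $g(1/2)=0$. It is strictly convex, since
$$g''(\pi)\ln2=\frac1{\pi(1-\pi)}-\frac{(1-2\beta)^2}{(\pi*\beta)(1-\pi*\beta)}>0.$$
Consequently, $g(\pi)+g'(\pi)(\beta-\pi)$ increases on $(0,\beta)$ from $-\infty$ to $g(\beta)>0$. Call its zero $a_0$.

Given $0<R<h_2(\beta)$, let $a=a_0$ if $R\le g(a_0)$. Otherwise, let $a\in(0,a_0)$ solve $g(a)=R$. Set
$$\tau=\frac{R}{g(a)}\in(0,1],\qquad \Delta_{WZ}(R)=\tau a+(1-\tau)\beta,\qquad R_c^*(R)=\tau h_2(a)>0 .$$
The function $\Delta_{WZ}$ is the distortion-rate function of [3], which involves no realism constraint.

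**Theorem 6.** For the doubly symmetric binary source, let $0<R<h_2(\beta)$.

(a) If $R_c\ge R_c^*(R)$, then $\Delta^*(R,R_c)=\Delta_1(R,R_c)=\Delta_{WZ}(R)$.

(b) If $0\le R_c<R_c^*(R)$, then for every $k\ge1$,
$$\Delta_{WZ}(R)<\Delta^*(R,R_c)\le\Delta_{2k}(R,R_c)<\Delta_k(R,R_c).$$

Taking $k=1$ shows that $\mathcal S_2$ contains achievable triplets outside $\overline{\mathcal S}_1$. More generally, whenever the shortage of common randomness has any cost, no finite block length in Lemma 5 attains the optimum.

The Gaussian source behaves differently. Fix $0<\eta<1$ and $\sigma^2=1-\eta^2$. For $u\in(0,1]$ and $0\le t\le\sqrt{1-\eta^2u}/\sigma$, define
$$\rho_u(t)=\frac{\eta\sigma^2ut+\sqrt{(1-u)(1-\eta^2u-\sigma^2t^2)}}{1-\eta^2u},\qquad t_u=\frac{\eta u}{\sqrt{1-\sigma^2u}} .$$
The domain of $\rho_u$ contains $[0,1]$, and $t_u\le1$. For $u<1$, the function $\rho_u$ is strictly concave. Differentiation shows that its maximum is $\rho_u(t_u)=\sqrt{1-\sigma^2u}$. Define the continuous function
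$$\Delta_G(R,R_c)=2-2\rho_u\big(\max\{2^{-R-R_c},\,t_u\}\big),\qquad u=2^{-2R}.$$

**Theorem 7.** Let $X$ have zero mean, unit variance and finite differential entropy. Let $Z=\eta X+N$, where $N\sim\mathcal N(0,\sigma^2)$ is independent of $X$, and let $d(x,y)=(x-y)^2$. Then $\kappa=h(Z)-h(X)$ is nonnegative, and for all $R,R_c\ge0$,
$$\Delta^*(R,R_c)\ge\Delta_G(R+\kappa,R_c).$$
If $X$ is Gaussian, then $\kappa=0$ and
$$\Delta^*(R,R_c)=\Delta_1(R,R_c)=\Delta_G(R,R_c).$$

**Corollary 8.** Let $X$ be Gaussian and $R>0$. The distortion $2-2\sqrt{1-\sigma^22^{-2R}}$, found in [1] for unlimited common randomness, equals $\Delta^*(R,R_c)$ if and only if
$$R_c\ge\frac12\log\Big(1+\frac{2^{2R}-1}{\eta^2}\Big).$$
Without common randomness,
$$\Delta^*(R,0)=\frac{2(1-\eta^2)\,2^{-2R}}{1+\eta\,2^{-R}}.$$

Indeed, the condition on $R_c$ is equivalent to $2^{-R-R_c}\le t_u$. The last formula is $2-2\rho_u(\sqrt u)$, and $\sqrt u\ge t_u$.

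**Remark 9.** Letting $\eta\to0$ recovers the Gaussian trade-off of [6], [7]. There, realism without common randomness doubles the distortion. With side information, the factor relative to the Wyner-Ziv distortion $\sigma^22^{-2R}$ is exactly $2/(1+\eta2^{-R})$.

## IV. Converse

Sections IV and V concern the binary source, with $R$ fixed. In this section we prove that $\Delta^*\ge\Delta_{WZ}$, and that equality forces $R_c\ge R_c^*$.

### A. Reduction to components

We drop superscripts, so that $X,Z,Y$ take values in $\{0,1\}^k$. Let $W(z|x)$ be the $k$-fold binary symmetric channel with parameter $\beta$.

A *$k$-component* is a pair $\omega=(\mu,K)$, where $\mu$ is any distribution on $\{0,1\}^k$ and $K$ is any channel from $\{0,1\}^k$ to itself. Under the law $\mu(x)W(z|x)K(y|z)$, set
$$r(\omega)=\frac{H(Z)-H(X)}k,\qquad s(\omega)=\frac{H(Z)-H(Y)}k,\qquad \bar d(\omega)=\mathbb E[d(X,Y)].$$
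A product of independent copies of $\omega$ has the same three values as $\omega$. A *$k$-mixture* is a random $k$-component that takes finitely many values.

**Lemma 10.** The set $\mathcal S_k$ is closed. A nonnegative triplet $(R,R_c,\Delta)$ belongs to it if and only if some $k$-mixture satisfies
$$\mathbb E[r]\le R,\qquad \mathbb E[s]\le R+R_c,\qquad \mathbb E[\bar d]\le\Delta.\tag{2}$$

*Proof.* In Definition 3, the two Markov chains imply that conditioning on $V=v$ yields a component. Since $X$, $Z$ and $Y$ are uniform,
$$I(X;V|Z)=H(Z|V)-H(X|V),\qquad I(Y;V)-I(Z;V)=H(Z|V)-H(Y|V).$$
These quantities equal $k\mathbb E[r]$ and $k\mathbb E[s]$. The set of $k$-components is compact and $(r,s,\bar d)$ is continuous. The vector of expectations therefore lies in the convex hull of the image. This hull is compact, and its points are attained by mixtures.

Conversely, draw $(X,Z,Y)$ from a mixture $\Omega$. Add the same independent uniform vector $U\in\{0,1\}^k$ to all three, modulo 2, and let $V=(\Omega,U)$. The shifted variables have the marginals and Markov chains required by Definition 3. The shift preserves the distortion and the entropies given $V$. ∎

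### B. Components near the Wyner-Ziv bound

Let $\alpha_0=-1/g'(a)>0$ and $\ell=a+\alpha_0g(a)$. Since $a\le a_0$, we have $\ell\le\beta$. Equality holds when $a=a_0$, and in particular when $\tau<1$. Therefore
$$\Delta_{WZ}+\alpha_0R=\tau\ell+(1-\tau)\beta=\ell.\tag{3}$$
Define the *excess* of a component as $e(\omega)=\bar d(\omega)+\alpha_0r(\omega)-\ell$.

**Lemma 11.** Every component satisfies $e(\omega)\ge0$. Moreover, for every $\gamma>0$ there is a $\gamma'>0$, independent of $k$, such that $e(\omega)\le\gamma'$ implies
$$s(\omega)-r(\omega)\ge\frac{h_2(a)}{g(a)}\,r(\omega)-\gamma .$$

*Proof.*

*1) Nonnegativity.* Let $k=1$ and $\pi=\mu(1)$, so that $r=g(\pi)$. The channel $K$ is a convex combination of the four maps $Y=0$, $Y=1$, $Y=Z$ and $Y=1-Z$. Their distortions are $\pi$, $1-\pi$, $\beta$ and $1-\beta$. By strict convexity, $\pi+\alpha_0g(\pi)\ge\ell$, with equality only at $\pi=a$. Also $\beta\ge\ell$, and $g\ge0$ vanishes only at $1/2$. So $e\ge0$, and equality is possible only for
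$$(\pi=a,\ Y=0),\qquad(\pi=1-a,\ Y=1),\qquad(\pi=\tfrac12,\ Y=Z).\tag{4}$$

For general $k$, let $Z_{\setminus t}$ denote $Z$ without its $t$-th coordinate. Given $Z_{\setminus t}$, the law of $(X_t,Z_t,Y_t)$ is that of a 1-component $\omega_t$, with parameter $\pi_t=\mathbb P(X_t=1|Z_{\setminus t})$. From $r(\omega)=h_2(\beta)-H(X|Z)/k$, we get
$$k\,e(\omega)=\sum_t\mathbb E[e(\omega_t)]+\alpha_0\Big(\sum_tH(X_t|Z)-H(X|Z)\Big).\tag{5}$$
Both terms are nonnegative.

*2) Approximation by a product prior.* For the second claim, consider any sequence of components, of arbitrary lengths, with $e(\omega)\to0$. Below, $o(k)$ denotes $k$ times a quantity that vanishes along this sequence.

Let $A_t$ be the point of $\{a,1-a,\frac12\}$ nearest to $\pi_t$, with a fixed rule for ties. Let $\hat Y_t$ equal $0$, $1$ or $Z_t$ in the three respective cases. Then $A=(A_1,\dots,A_k)$ is a function of $Z$. By compactness, a 1-component with small excess is close to one of those in (4). Hence (5) and Markov's inequality give
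$$\sum_t\mathbb E|\pi_t-A_t|=o(k),\qquad\sum_t\mathbb P(Y_t\ne\hat Y_t)=o(k).\tag{6}$$

Write $\nu_A$ for probabilities computed with the prior $\mu$ replaced by $\bigotimes_t\mathrm{Bern}(A_t)$, treating $A$ as fixed. Posteriors under $\nu_A$ are product measures, so
$$\Gamma:=\mathbb E\Big[\log\frac{P(X|Z)}{\nu_A(X|Z)}\Big]=\sum_tH(X_t|Z)-H(X|Z)+\sum_t\mathbb E\big[D\big(P_{X_t|Z}\,\|\,\nu_{A_t}(\cdot|Z_t)\big)\big].$$
For fixed $(A_t,Z_t)$, the last divergence is continuous in $\pi_t\in[0,1]$ and vanishes at $\pi_t=A_t$. By (5) and (6), $\Gamma=o(k)$.

Let $m=\frac1k\sum_t\mathbb P(A_t\ne\frac12)$. Conditioning the $t$-th term on $Z_{\setminus t}$ and using (6), we obtain
$$\begin{aligned}C_X&:=\mathbb E[-\log\nu_A(X)]=k\big(m\,h_2(a)+1-m\big)+o(k),\\ C_Z&:=\mathbb E[-\log\nu_A(Z)]=k\big(m\,h_2(a*\beta)+1-m\big)+o(k).\end{aligned}$$
Bayes' rule gives
$$\Gamma=H(Z)-H(X)+C_X-C_Z,\qquad\text{and so}\qquad r(\omega)=m\,g(a)+o(1).\tag{7}$$

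*3) The vector $A$ is almost a function of $X$.* Let $Z'$ be a second output of $W$ with input $X$, conditionally independent of $Z$. Let $A'$ be computed from $Z'$ as $A$ is from $Z$. Since $Z'$ has the same law given $X$ under both priors, the chain rule for relative entropy yields
$$\mathbb E\big[D\big(P_{X|Z,Z'}\,\|\,\nu_A(\cdot|Z,Z')\big)\big]\le\Gamma .$$
A divergence from a product measure is at least the sum of the marginal divergences. Pinsker's and Jensen's inequalities then give
$$\sum_t\mathbb E\big|\mathbb P(X_t=1|Z,Z')-\nu_{A_t}(1|Z_t,Z'_t)\big|=o(k).$$
Exchanging $Z$ and $Z'$ gives the same estimate with $A'_t$ in place of $A_t$. For each value of $(Z_t,Z'_t)$, the three possible priors yield three distinct posteriors. Hence $\sum_t\mathbb P(A_t\neq A'_t)=o(k)$. The chain $A-X-Z'-A'$ and Fano's inequality, applied to each coordinate, now imply
$$H(A|X)\le H(A|Z')\le H(A|A')=o(k).\tag{8}$$
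Since each $\log\nu_{A_t}(Z'_t)$ is bounded, we also get $\mathbb E[-\log\nu_A(Z')]=C_Z+o(k)$.

*4) The entropy of $X$.* Define
$$\Gamma_X=C_X-H(X|A),\qquad\Gamma_Z=\mathbb E[-\log\nu_A(Z')]-H(Z'|A).$$
These are the expected divergences of $P_{X|A}$ and $P_{Z'|A}$ from the corresponding laws under $\nu_A$. By (8), both $I(X;A)$ and $I(Z';A)$ equal $H(A)+o(k)$. So (7) gives
$$\Gamma_X-\Gamma_Z=\Gamma+o(k)=o(k).$$

On the other hand, $\Gamma_Z\le(1-2\beta)\Gamma_X$. This is a strong data processing inequality (cf. [14]), which we verify directly. Fix the value of $A$. Let $\nu_t=\mathrm{Bern}(A_t)$ and $\tilde\nu_t=\mathrm{Bern}(A_t*\beta)$. The channel keeps its input with probability $1-2\beta$ and otherwise outputs a fair bit. Using convexity of relative entropy twice,
$$\sum_t\mathbb E\,D(P_{Z'_t|Z'_{1:t-1}}\|\tilde\nu_t)\le\sum_t\mathbb E\,D(P_{Z'_t|X_{1:t-1}}\|\tilde\nu_t)\le(1-2\beta)\sum_t\mathbb E\,D(P_{X_t|X_{1:t-1}}\|\nu_t).$$
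The chain rule and an average over $A$ give the stated inequality.

It follows that $\Gamma_X=o(k)$. Together with (8), this means
$$H(X)=H(A)+k\big(m\,h_2(a)+1-m\big)+o(k).$$

*5) The entropy of $Y$.* By (6) and Fano's inequality,
$$H(Y)\le H(A)+\sum_tH(\hat Y_t|A_t)+\sum_tH(Y_t|\hat Y_t)\le H(A)+k(1-m)+o(k).$$
Thus $s-r=(H(X)-H(Y))/k\ge m\,h_2(a)-o(1)$. By (7), $m=r/g(a)+o(1)$. Since the sequence was arbitrary, the lemma follows. ∎

### C. Necessity of the rate $R_c^*$

Let $(R,R_c,\Delta)\in\overline{\mathcal A}_D$. By Lemmas 5 and 10, some sequence of mixtures satisfies (2) with vanishing slack. Since $e\ge0$, equation (3) gives $\Delta\ge\Delta_{WZ}$.

If $\Delta=\Delta_{WZ}$, then along this sequence $\mathbb E[e]\to0$ and $\mathbb E[r]\to R$. The values of $r$ and $s$ lie in $[-1,1]$. Lemma 11 and Markov's inequality therefore give
$$R+R_c\ge\liminf\mathbb E[s]\ge R+\frac{h_2(a)}{g(a)}R=R+R_c^* .$$
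This proves the first inequality of Theorem 6(b) and the lower bound in Theorem 6(a).

## V. Achievability

### A. Informal outline

Above the threshold, the Wyner-Ziv test channel suffices. Below it, an optimal $k$-letter decoder adds private noise while also discarding part of $Z$. We take two blocks and use the discarded part of the second to drive the noise of the first. This changes neither the rates nor the distortion.

We then give the two source blocks a dependence of size $\varepsilon$ conditionally on $V$. The entropies of the source and the side information change only by $O(\varepsilon^2)$. But the noise of the first decoder now carries information about its source, which brings a gain of order $\varepsilon$.

### B. Above the threshold

Consider the 1-mixture that equals $(\pi=a,\ Y=0)$ with probability $\tau$, and $(\pi=\frac12,\ Y=Z)$ otherwise. It satisfies
$$\mathbb E[r]=R,\qquad\mathbb E[s]=\tau h_2(a*\beta)=R+R_c^*,\qquad\mathbb E[\bar d]=\Delta_{WZ}.\tag{9}$$
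With Lemmas 5 and 10, this completes the proof of Theorem 6(a).

### C. Structure of an optimal component

Let $R_c<R_c^*$ and fix $k$. We omit the arguments $(R,R_c)$. Section IV shows that $\Delta_k\ge\Delta^*>\Delta_{WZ}$. Taking products of components shows that $\Delta_{2k}\le\Delta_k$. Suppose, for a contradiction, that $\Delta_{2k}=\Delta_k$.

*1) Multipliers.* Let $\Phi(v_1,v_2)$ be the least $\mathbb E[\bar d]$ over $2k$-mixtures with $\mathbb E[r]\le v_1$ and $\mathbb E[s]\le v_2$, or $+\infty$ if there is none. This function is convex and nonincreasing on $\mathbb R^2$, and finite on $[0,\infty)^2$. It therefore has a subgradient $(-\alpha,-\lambda)$ at the interior point $(R,R+R_c)$, with $\alpha,\lambda\ge0$. Consequently,
$$L(\omega):=\bar d(\omega)+\alpha\big(r(\omega)-R\big)+\lambda\big(s(\omega)-R-R_c\big)\ge\Delta_k\tag{10}$$
for every $2k$-component. By taking products, (10) also holds for $k$-components and 1-components.

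Both multipliers are positive. If $\lambda=0$, averaging (10) over the mixture in (9) gives $\Delta_k\le\Delta_{WZ}$, which is false.

Suppose instead that $\alpha=0$. Choose $b\in(0,\beta)$ with $h_2(b)=h_2(\beta)-R$. Take $X=0$, and $Y\sim\mathrm{Bern}(b)$ independent of $Z$. This component has $s=R$ and $\bar d=b$, so (10) gives $\Delta_k\le b$. But $b\le\Delta_{WZ}$, because
$$h_2(\Delta_{WZ})\ge\tau h_2(a)+(1-\tau)h_2(\beta)\ge h_2(\beta)-\tau g(a)=h_2(b).$$
This is again a contradiction.

A $k$-mixture attaining $\Delta_k$ exists by Lemma 10, and it has $\mathbb E[L]\le\Delta_k$. So each of its values attains equality in (10). Since $\lambda>0$, it also has $\mathbb E[s]=R+R_c>0$. We may thus fix a $k$-component $\omega=(\mu,K)$ with
$$L(\omega)=\Delta_k,\qquad s(\omega)>0 .$$
Let $P_Z$ and $q$ be the laws of $Z$ and $Y$ under $\omega$. Note that $P_Z(z)\ge\beta^k$ for all $z$.

*2) Supports.* Up to an additive constant,
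$$kL=k\bar d+(\alpha+\lambda)H(Z)-\alpha H(X)-\lambda H(Y).$$
Suppose that $\mu$ vanishes somewhere, and mix it with the uniform law with a small weight $\theta$. Then $\bar d$ and $H(Z)$ change by $O(\theta)$. By concavity, $H(Y)$ decreases by at most $O(\theta)$. Meanwhile, $H(X)$ increases by an amount of order $\theta\log(1/\theta)$. This contradicts (10), so $\mu>0$ everywhere. Mixing $K$ with the channel whose output is uniform shows in the same way that $q>0$ everywhere.

The square matrix $K$ thus has no zero row and no zero column. If it had only $2^k$ nonzero entries, it would be a permutation matrix, and $s(\omega)$ would be zero. Hence some row and some column each contain two nonzero entries. That is, there are $z_0$ and $y_0\ne y_1$, and there are $y_*$ and $z_1\ne z_2$, such that
$$K(y_0|z_0),\ \ K(y_1|z_0),\ \ K(y_*|z_1),\ \ K(y_*|z_2)\ >\ 0.\tag{11}$$

*3) Two directions of perturbation.* Define
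$$\begin{aligned}B_1(y|z)&=\mathbf 1_{z=z_0}\,(\mathbf 1_{y=y_0}-\mathbf 1_{y=y_1}),\\ B_2(y|z)&=\mathbf 1_{y=y_*}\Big(\frac{\mathbf 1_{z=z_1}}{P_Z(z_1)}-\frac{\mathbf 1_{z=z_2}}{P_Z(z_2)}\Big).\end{aligned}$$
They satisfy
$$\sum_yB_1(y|z)=0\ \text{ for all }z,\qquad\sum_zP_Z(z)B_2(y|z)=0\ \text{ for all }y.\tag{12}$$
Let $c(x,y)=k\,d(x,y)+\lambda\log q(y)$, and set
$$\begin{aligned}f_1(x)&=\sum_{z,y}W(z|x)B_1(y|z)c(x,y)=W(z_0|x)\big(c(x,y_0)-c(x,y_1)\big),\\ f_2(x)&=\sum_{z,y}W(z|x)B_2(y|z)=\frac{W(z_1|x)}{P_Z(z_1)}-\frac{W(z_2|x)}{P_Z(z_2)}.\end{aligned}$$

Both functions have zero mean under $\mu$. For $f_2$ this is immediate. For $f_1$, note that $K+\delta B_1$ is a channel for small $\delta$ of either sign, by (11) and (12). The derivative of $kL(\mu,K+\delta B_1)$ at $\delta=0$ is $\mathbb E_\mu[f_1]$, and it vanishes because $\omega$ minimizes $L$.

Neither function is identically zero. Indeed, $c(x,y_0)-c(x,y_1)$ takes different values at $x=y_0$ and $x=y_1$. Likewise, $W(z_1|x)/W(z_2|x)$ takes different values at $x=z_1$ and $x=z_2$. Since $\mu>0$,
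$$\mathbb E_\mu[f_1]=\mathbb E_\mu[f_2]=0,\qquad\mathbb E_\mu[f_1^2]\,\mathbb E_\mu[f_2^2]>0.\tag{13}$$

### D. Coupling two blocks

Primes now refer to a second block of length $k$. Define $\omega_\varepsilon=(\mu_\varepsilon,K_\delta)$ by
$$\begin{aligned}\mu_\varepsilon(x,x')&=\mu(x)\mu(x')\big(1-\varepsilon f_1(x)f_2(x')\big),\\ K_\delta(y,y'|z,z')&=K(y|z)K(y'|z')+\delta B_1(y|z)B_2(y'|z').\end{aligned}$$
By (11)–(13), this is a $2k$-component for a fixed small $\delta>0$ and all small $|\varepsilon|$.

Consider first $\varepsilon=0$. By (12), the term in $\delta$ contributes nothing to the laws of $(X,Y)$, $(X',Y')$ and $(Y,Y')$. Thus $(Y,Y')\sim q\otimes q$, and $L(\omega_0)=L(\omega)=\Delta_k$.

We now differentiate at $\varepsilon=0$. The laws of $(X,X')$, $(Z,Z')$ and $(Y,Y')$ are affine in $\varepsilon$, and at $\varepsilon=0$ they are positive product laws. For such a family $P_\varepsilon$, the entropy has the same derivative at zero as $-\sum P_\varepsilon\log P_0$. The latter depends only on the two block marginals.

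By (13), the block marginals of $(X,X')$ and $(Z,Z')$ do not depend on $\varepsilon$. Hence $H(X,X')$ and $H(Z,Z')$ have zero derivative. The remaining terms give
$$\begin{aligned}2k\,\frac{\mathrm d}{\mathrm d\varepsilon}L(\omega_\varepsilon)\Big|_{0}&=\frac{\mathrm d}{\mathrm d\varepsilon}\,\mathbb E\big[c(X,Y)+c(X',Y')\big]\Big|_{0}\\&=-\sum\mu(x)f_1(x)W(z|x)\,\mu(x')f_2(x')W(z'|x')\,K_\delta(y,y'|z,z')\big(c(x,y)+c(x',y')\big),\end{aligned}$$
where the sum runs over all six variables.

The part $K\otimes K$ of $K_\delta$ contributes zero, by (13). The part $B_1\otimes B_2$ contributes zero against $c(x',y')$, by the first identity in (12). The only remaining term factorizes:
$$2k\,\frac{\mathrm d}{\mathrm d\varepsilon}L(\omega_\varepsilon)\Big|_{0}=-\delta\,\mathbb E_\mu[f_1^2]\,\mathbb E_\mu[f_2^2]<0 .$$
So $L(\omega_\varepsilon)<\Delta_k$ for small $\varepsilon>0$, which contradicts (10). Hence $\Delta_{2k}<\Delta_k$. With Lemma 5, this completes the proof of Theorem 6. ∎

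## VI. The Gaussian case

We now prove Theorem 7. The idea is that when $(M,J)$ has little entropy, an optimal decoder must let the noise $N^n$ into its output. The next lemma quantifies the resulting correlation.

### A. A transport inequality

We use the theorems of Brenier and McCann in the following form [21, Theorems 2.12 and 4.8]. Let $S$ and $Y$ have densities $f_S$ and $f_Y$ on $\mathbb R^n$ and finite second moments. Then there is a convex function $\varphi:\mathbb R^n\to\mathbb R\cup\{+\infty\}$, finite and differentiable $f_S$-almost everywhere, such that $\nabla\varphi(S)$ has density $f_Y$. This coupling maximizes $\mathbb E\langle S,Y\rangle$. Moreover,
$$f_S(s)=f_Y(\nabla\varphi(s))\det\mathsf H(s)\qquad f_S\text{-almost everywhere}.\tag{14}$$
Here $\mathsf H\succeq0$ is the density of the absolutely continuous part of the distributional Hessian of $\varphi$. That Hessian is a positive semidefinite matrix-valued measure on the interior of $\{\varphi<\infty\}$.

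**Lemma 12.** Let $X,Y\in\mathbb R^n$ have densities and finite second moments, with $h(Y)$ finite. Let $Z=\eta X+N$, where $N\sim\mathcal N(0,\sigma^2I_n)$ is independent of $X$, and suppose that $X-Z-Y$. Then there is a map $T$ such that $T(Z)$ has the law of $Y$ and
$$\mathbb E\langle X,T(Z)\rangle\ge\mathbb E\langle X,Y\rangle,\qquad\mathbb E\langle N,T(Z)\rangle\ge n\sigma^2\,2^{(h(Y)-h(Z))/n}.$$

*Proof.*

*1) The map.* The density $f$ of $Z$ is smooth, positive and bounded, and $h(Z)$ is finite. Let $\psi(z)=\mathbb E[X|Z=z]$. Differentiation under the integral sign shows that $\psi$ is smooth, and that
$$\nabla f(z)=-\frac{f(z)}{\sigma^2}\,\mathbb E[N|Z=z],\qquad\nabla\psi(z)=\frac{\eta}{\sigma^2}\,\mathrm{Cov}(X|Z=z).\tag{15}$$
The posterior of $X$ has a density, so $\nabla\psi\succ0$. Hence $\psi$ is strictly monotone, and is a diffeomorphism onto an open set $O$. The vector $S=\psi(Z)$ has a density that is positive on $O$, with
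$$f(z)=f_S(\psi(z))\det\nabla\psi(z).\tag{16}$$

Take $\varphi$ as above and set $T=\nabla\varphi\circ\psi$. The Markov chain and the optimality of the coupling give
$$\mathbb E\langle X,Y\rangle=\mathbb E\langle S,Y\rangle\le\mathbb E\langle S,T(Z)\rangle=\mathbb E\langle X,T(Z)\rangle .$$

*2) From determinant to trace.* Let $\Lambda(z)=\mathsf H(\psi(z))\nabla\psi(z)$. By (14) and (16), $\det\Lambda(z)=f(z)/f_Y(T(z))$ almost everywhere. Therefore
$$\mathbb E[\log\det\Lambda(Z)]=h(Y)-h(Z).$$
The matrix $\Lambda$ need not be symmetric. However, it is similar to $(\nabla\psi)^{1/2}\mathsf H(\psi)(\nabla\psi)^{1/2}$, so its eigenvalues are nonnegative. The arithmetic-geometric mean inequality and Jensen's inequality give
$$\mathbb E[\operatorname{tr}\Lambda(Z)]\ge n\,\mathbb E\big[(\det\Lambda(Z))^{1/n}\big]\ge n\,2^{(h(Y)-h(Z))/n}.\tag{17}$$

*3) Integration by parts.* The convex function $\varphi$ is finite almost everywhere on the open set $O$. It is therefore finite and locally Lipschitz on all of $O$.

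Let $\chi\ge0$ be smooth with compact support. Let $\varphi_\varepsilon$ and $\mathsf H_\varepsilon$ be mollifications of $\varphi$ and $\mathsf H$, defined near the compact set $\psi(\operatorname{supp}\chi)$. The singular part of the Hessian is positive semidefinite, so $\nabla^2\varphi_\varepsilon\succeq\mathsf H_\varepsilon$. Since $\nabla\psi\succ0$,
$$\int\chi\operatorname{tr}\big(\mathsf H_\varepsilon(\psi)\nabla\psi\big)\le\int\chi\operatorname{div}(\nabla\varphi_\varepsilon\circ\psi)=-\int\langle\nabla\chi,\nabla\varphi_\varepsilon\circ\psi\rangle .$$
As $\varepsilon\to0$, we have $\mathsf H_\varepsilon\to\mathsf H$ and $\nabla\varphi_\varepsilon\to\nabla\varphi$ in $L^1_{\rm loc}(O)$. Composition with a diffeomorphism preserves this convergence. Hence
$$\int\chi\operatorname{tr}\Lambda\le-\int\langle\nabla\chi,T\rangle .$$

Now take $\chi(z)=f(z)\zeta(z/j)$, where $\zeta:\mathbb R^n\to[0,1]$ is smooth, compactly supported and equal to 1 near the origin. By (15),
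$$\mathbb E[\zeta(Z/j)\operatorname{tr}\Lambda(Z)]\le\frac1{\sigma^2}\mathbb E\big[\zeta(Z/j)\langle N,T(Z)\rangle\big]-\frac1j\mathbb E\big\langle(\nabla\zeta)(Z/j),T(Z)\big\rangle .$$
Let $j\to\infty$, using Fatou's lemma on the left. On the right, dominated convergence applies because $N$ and $T(Z)$ are square integrable. We obtain $\sigma^2\mathbb E[\operatorname{tr}\Lambda(Z)]\le\mathbb E\langle N,T(Z)\rangle$, and (17) concludes the proof. ∎

### B. Lower bound

We have $h(X|Z)=h(N)-\kappa$. Since $X-\eta Z$ has variance $\sigma^2$, we also have $h(X|Z)\le h(N)$. Thus $\kappa\ge0$.

By Theorem 4(a) and the continuity of $\Delta_G$, it suffices to bound the distortion of an $(n,R,R_c)$ D-code with $R>0$ and $Y^n\sim p_X^{\otimes n}$. Set
$$V=(M,J),\qquad u=2^{-2(R+\kappa)}<1,\qquad t_0=2^{-(R+\kappa+R_c)} .$$

The noise $N^n$ is independent of $(X^n,V)$. For each $v$ of positive probability, the conditional laws of $X^n$ and $Y^n$ are bounded by $p_X^{\otimes n}/\mathbb P(V=v)$. They therefore have densities, finite second moments and finite differential entropies. So Lemma 12 applies given $V=v$ and provides a map $T_v$.

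Let $\tilde Y^n=T_V(Z^n)$, which has law $p_X^{\otimes n}$, and define
$$\rho=\frac1n\mathbb E\langle X^n,\tilde Y^n\rangle,\qquad t=\frac1{n\sigma^2}\mathbb E\langle N^n,\tilde Y^n\rangle .$$
By the first inequality of Lemma 12, the distortion of the code is at least $2-2\rho$. The second inequality, Jensen's inequality and (1) give
$$t\ge2^{(h(Y^n|V)-h(Z^n|V))/n}\ge2^{h(X)-R-R_c-h(Z)}=t_0.\tag{18}$$

Equation (1) also gives $h(X^n|Z^n,V)\ge\frac n2\log(2\pi e\,\sigma^2u)$. Hence every estimate of $X^n$ from $(Z^n,V)$ has mean squared error at least $\sigma^2u$ per symbol.

We now work with the inner product $\frac1n\mathbb E\langle\cdot,\cdot\rangle$. Consider
$$E_1=\mathbb E[X^n|Z^n,V]-\eta Z^n,\qquad E_2=\tilde Y^n-(\eta\rho+\sigma^2t)Z^n .$$
The vector $X^n-\eta Z^n=\sigma^2X^n-\eta N^n$ is orthogonal to $Z^n$ and has squared norm $\sigma^2$. Its projection on the functions of $(Z^n,V)$ is $E_1$. It follows that:

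- the squared norm of $E_1$ is at most $\sigma^2(1-u)$;
- the squared norm of $E_2$ is $1-(\eta\rho+\sigma^2t)^2$;
- their inner product is $\sigma^2(\rho-\eta t)$.

The Cauchy-Schwarz inequality yields
$$\sigma^2(\rho-\eta t)^2\le(1-u)\big(1-(\eta\rho+\sigma^2t)^2\big).$$
Multiply by $1-\eta^2u$ and complete the square in $\rho$, using $(1-\eta^2u)(1-\sigma^2u)=1-u+\eta^2\sigma^2u^2$. The inequality becomes
$$\big((1-\eta^2u)\rho-\eta\sigma^2ut\big)^2\le(1-u)(1-\eta^2u-\sigma^2t^2).$$
Thus $t$ lies in the domain of $\rho_u$, and $\rho\le\rho_u(t)$. Since $\rho_u$ is concave with its maximum at $t_u$, inequality (18) implies $\rho\le\rho_u(\max\{t_0,t_u\})$. The distortion is therefore at least $\Delta_G(R+\kappa,R_c)$.

### C. Upper bound

Let $X$ be Gaussian, so that $\kappa=0$. Set $u=2^{-2R}$, $t=\max\{2^{-R-R_c},t_u\}\le1$, and
$$b=\sqrt{\frac{1-u}{1-\eta^2u}},\qquad w=1-\eta^2b^2=\frac{\sigma^2}{1-\eta^2u}.$$
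Then $1-b^2=uw$. With $G$ standard Gaussian and independent of $(X,Z)$, define
$$V=bX+\sqrt{1-b^2}\,G,\qquad Y=\sqrt{1-t^2w}\;V+t\,(Z-\eta bV).$$
Both Markov chains of Definition 3 hold. The variable $Z-\eta bV$ is independent of $V$ and has variance $w>0$. Hence $Y\sim\mathcal N(0,1)$ and $I(Z;V)<\infty$.

Given $V$, the variances of $X$, $Z$ and $Y$ are $uw$, $w$ and $t^2w$. Therefore
$$I(X;V|Z)=\tfrac12\log\tfrac1u=R,\qquad I(Y;V)-I(Z;V)=\log\tfrac1t\le R+R_c .$$
Finally,
$$\mathbb E[XY]=b\sqrt{1-t^2w}+t\eta uw=\rho_u(t).$$
Thus $\Delta^*\le\Delta_1\le\Delta_G$, which completes the proof of Theorem 7. ∎

## VII. Conclusion

We have studied Wyner-Ziv coding with perfect realism and a finite rate of common randomness. For a scalar Gaussian pair, the inner bound of Hamdi and Gündüz is tight and the trade-off has a closed form. For the doubly symmetric binary source, we found the exact common randomness rate at which realism becomes free. Below that rate, neither their bound nor any of its finite-letter extensions is tight. In that range the binary trade-off is described only by the limit in Lemma 5. Whether some other finite-dimensional formula describes it remains open, as does the vector Gaussian problem with side information.
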